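\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\lin}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact packing measure of chordal Schramm-Loewner evolution (SLE)}
\author{Claude}
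\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa\in(0,8)$ and $d=1+\frac\kappa8$. We prove that $r^d(\log\log\frac1r)^{1-d}$ is an exact packing gauge for chordal SLE$_\kappa$, and that the resulting packing measure on the curve is a deterministic multiple of the natural length. We also show that the lower density of the natural length in this gauge is almost everywhere equal to a constant.
\end{abstract}
\tableofcontents

\section{Introduction}
Schramm \cite{S1} introduced the curves SLE$_\kappa$ to describe the scaling limits of interfaces in critical planar lattice models. For $\kappa\ge8$ they fill their domain. For $\kappa\in(0,8)$, the range considered here, they are fractals of dimension $d=1+\frac\kappa8$ (\cite{RS,Bf}). Lawler and Sheffield \cite{LS} proposed a $d$-dimensional length for these curves. Lawler and Rezaei \cite{LR} proved that it is given by the Minkowski content
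$$\Cont(E)=\lim_{r\to0^+}r^{d-2}\Area\{z:\dist(z,E)\le r\}.$$
We denote the resulting measure on the curve by $\mu$ and call it the natural length.

Geometric measure theory has two standard ways of measuring a fractal, by coverings and by packings. The first gives Hausdorff measure. The second is defined as follows. Let $\varphi$ be an increasing function with $\varphi(0^+)=0$, called a gauge. A $\delta$-packing of $E\subset\C$ is a countable family of disjoint closed discs with centers in $E$ and radii $r_i\le\delta$. The packing premeasure and the packing measure are
$$\Pk_0^\varphi(E)=\lim_{\delta\to0^+}\ \sup_{\delta\text{-packings of }E}\ \sum_i\varphi(r_i),\qquad
\Pk^\varphi(E)=\inf\Big\{\sum_n\Pk^\varphi_0(E_n):E\subset\bigcup_nE_n\Big\}.$$
The latter is a Borel measure. A gauge is exact for a set if it gives the set positive and finite measure. Such a gauge need not exist. Brownian paths in dimension at least three have the exact packing gauge $r^2/\log\log\frac1r$ (\cite{TT}), while planar Brownian paths have none (\cite{LT}).

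For SLE, the Hausdorff problem was posed by Schramm \cite{S2}. Rezaei \cite{Re} showed that the gauge $r^d$ gives measure zero. The problem was recently solved in \cite{OAI}, where $r^d(\log\log\frac1r)^{(2-d)/2}$ was shown to be an exact Hausdorff gauge. Zhan \cite{Z4} then identified the corresponding measure with a multiple of $\mu$. Hausdorff measure is governed by the discs in which $\mu$ is unusually large (see also \cite{Z5} on upper tails). Packing measure is governed by the discs in which $\mu$ is unusually small, so these results do not determine it.

The closest earlier work is that of Holden and Yuan \cite{HY}. For two-sided whole-plane SLE they proved a law of the iterated logarithm for the increments, and found the exact variation function
\begin{equation}\label{gauge}
\varphi(r)=r^d\Big(\log\log\frac1r\Big)^{1-d},\qquad 0<r\le e^{-e}.
\end{equation}
Disjoint discs centered on a curve contain disjoint increments, so their result implies that compact arcs of that curve have finite $\Pk^\varphi$-measure. It does not give a lower bound. For that, the curve must be fast both before and after the center of a disc, no other strand may contribute much to the disc, and this must happen at infinitely many scales around a typical point. We are not aware of any earlier determination of the packing measure of SLE.

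Our method shares an ordered estimate with, and adapts an extremal length estimate from, the proof by Fakhry and Zhan \cite{FZ} that multi-point boundary Green's functions exist, which builds on \cite{LW,RZ2}. There the curve is weighted by the Green's function of one point. Estimates that prescribe the order of the visits show that the final approach to this point is local, and the hulls are confined to a compact family to control distortion. These steps allow one to add one marked point at a time. We use similar steps to add one scale at a time around a single point, exploring the curve from both ends. The main result is the following.

\begin{Theorem}\label{main}
Let $\kappa\in(0,8)$, $d=1+\frac\kappa8$, and let $\varphi$ be given by (\ref{gauge}). Let $\gamma$ be a chordal SLE$_\kappa$ curve in the upper half plane $\HH$ from $0$ to $\infty$, with natural length $\mu$. There is a deterministic constant $c_\kappa\in(0,\infty)$ such that almost surely:
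\begin{enumerate}
\item[(i)] $\Pk^\varphi(\gamma\cap X)=c_\kappa\,\mu(X)$ for every Borel set $X\subset\C$;
\item[(ii)] $\Pk_0^\varphi(E)=c_\kappa\,\mu(E)$ for every compact set $E\subset\gamma\cap\HH$;
\item[(iii)] $\displaystyle\liminf_{r\to0^+}\frac{\mu(\{w:|w-z|\le r\})}{\varphi(r)}=\frac1{c_\kappa}$ for $\mu$-almost every $z$.
\end{enumerate}
In particular, $0<\Pk^\varphi(\gamma[s,t])<\infty$ for all $0\le s<t<\infty$.
\end{Theorem}

Thus the natural length can be recovered from the trace by packing discs. The exact Hausdorff and packing gauges differ by the factor $(\log\log\frac1r)^{d/2}$. The case $\kappa=8/3$ also gives the exact packing measure of the right boundary of a Brownian excursion (Corollary \ref{BM}).

Some questions remain. We do not know the value of $c_\kappa$. For $\kappa\in(4,8)$ one may also ask about the set $\gamma\cap\R$. Its gaps occur with polynomial rather than stretched exponential probability, and we expect that it has no exact packing gauge. We do not prove this here.

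Section \ref{prel} fixes notation and states the known results that we use. Section \ref{est} contains upper and lower bounds for the probability that a disc carries little length, together with a localization estimate. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Preliminaries}\label{prel}
\subsection{Notation and symbols}
Fix $\kappa\in(0,8)$, and let $d=1+\frac\kappa8$ and $\alpha=\frac8\kappa-1$. Constants are positive and depend only on $\kappa$, unless another dependence is indicated. The constants $c,C$ may change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. The closed disc with center $z$ and radius $r$ is $B(z,r)$, and $\tau^z_r$ is the first time that $\gamma$ hits it. The symbol $\gamma$ also stands for the trace of the curve. The gauge is always (\ref{gauge}), and we drop it from $\Pk$ and $\Pk_0$. Note that $\varphi(\lambda r)/\varphi(r)\to\lambda^d$ as $r\to0^+$.

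By Koebe's theorem we mean the $1/4$ theorem together with the distortion theorem. In particular, if $\psi$ is conformal on $\HH$, then $\dist(\psi(w),\partial\psi(\HH))$ and $|\psi'(w)|\Imm w$ agree up to a factor $2$.

\subsection{Chordal SLE}
Let $U$ be $\sqrt\kappa$ times a standard Brownian motion, with filtration $(\F_t)$, and let
$$\partial_tg_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z.$$
The map $Z_t=g_t-U_t$ is conformal from $H_t$, the unbounded component of $\HH\setminus\gamma[0,t]$, onto $\HH$. Its inverse $f_t$ extends continuously to $\lin\HH$, with $f_t(0)=\gamma(t)$ and $\Imm f_t(w)\ge\Imm w$. Almost surely $\gamma(t)\to\infty$ (\cite{RS}). For fixed $t>0$, almost surely $\gamma(t)\in\HH$. A point $x>0$ is swallowed, meaning that its solution stops, when $\gamma$ first hits $[x,\infty)$.

We need two elementary bounds. If $|U|\le\omega$ on $[0,t]$, then
\begin{equation}\label{move}
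|f_t(w)-w|\lesssim\omega+\sqrt t,\qquad w\in\lin\HH.
\end{equation}
Under the same assumption no $x>\omega$ is swallowed by time $t$. Moreover, since $\partial_s(g_s(x)+\omega)^2\ge4$,
\begin{equation}\label{real}
Z_t(x)\ge2\sqrt t-2\omega\quad\text{for every $x>0$ not swallowed by time $t$.}
\end{equation}
The symmetric statements hold for $x<0$.

Write $\gamma^t$ for the curve driven by $U_{t+\cdot}-U_t$, so that $\gamma(t+\cdot)=f_t\circ\gamma^t$. The domain Markov property (DMP) says that, for a finite stopping time $\sigma$, the curve $\gamma^\sigma$ is an SLE$_\kappa$ independent of $\F_\sigma$. We also use reversibility (\cite{Z1,MS}): the reversal of an SLE$_\kappa$ between two boundary points is an SLE$_\kappa$, up to parametrization.

\begin{Proposition}[\cite{AK,Bf,RZ1,RZ2}]\label{hit}
For $x\in\R\setminus\{0\}$, $z\in\HH$ and $r>0$,
\begin{equation}\label{onept}
\PP[\tau^x_r<\infty]\lesssim(r/|x|)^\alpha,\qquad \PP[\tau^z_r<\infty]\lesssim(r/\Imm z)^{2-d}.
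\end{equation}
There is $\beta\in(0,1)$ such that, for every compact $K\subset\HH$, there are $R_K,C_K>0$ for which
\begin{equation}\label{ordered}
\PP[\tau^z_s<\tau^w_r<\tau^z_r<\infty]\le C_K\,r^{2(2-d)}|z-w|^{d-2}\Big(1\wedge\frac s{|z-w|}\Big)^\beta
\end{equation}
whenever $z\in K$, $0<8r<|z-w|<R_K$ and $s>0$.
\end{Proposition}

For $s\ge|z-w|$, estimate (\ref{ordered}) follows from \cite[Theorem 1.1]{RZ1}. For $s<|z-w|$ it is the two-point case of \cite[Formula (A.14)]{RZ2}, which is also the ordered estimate used in \cite[Section 3]{FZ}.

\subsection{Extremal Length}
We use conformal invariance and the comparison principle for extremal length (\cite[Chapter 4]{Ahl}). The paths crossing an annulus with radii $r<R$ have extremal length $\frac1{2\pi}\log\frac Rr$. For a semi-annulus the value is $\frac1\pi\log\frac Rr$. The concentric circles in the annulus have extremal length $2\pi/\log\frac Rr$. Let $d_\HH$ denote extremal distance in $\HH$. The next statement is a slight variant of one in \cite[Section 2]{FZ}.

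\begin{Proposition}\label{teich}
Let $S_1,S_2$ be disjoint connected closed subsets of $\lin\HH$ that meet $\R$, with $S_1$ bounded and $S_2$ unbounded. If $x\in S_1\cap\R$, $w_1\in S_1$ and $w_2\in S_2$, then
$$1\wedge\frac{|w_1-x|}{|w_2-x|}\le32e^{-\pi d_\HH(S_1,S_2)}.$$
\end{Proposition}
\begin{proof}
We may assume $w_1\ne x$. Put $R=|w_2-x|/|w_1-x|$, and join each set with its reflection in $\R$. The two resulting sets have extremal distance $\frac12d_\HH(S_1,S_2)$ in $\C$. By Teichm\"uller's theorem and \cite[Formula (4-21)]{Ahl}, this is at most $\frac1{2\pi}\log(16(R+1))$. Finally, $1\wedge R^{-1}\le2/(R+1)$.
\end{proof}

\subsection{Natural Length and Two-sided Radial SLE}
\begin{Proposition}[\cite{LR}, \cite{Z3}]\label{nat}
Almost surely there is a locally finite measure $\mu$ carried by $\gamma$ such that $\mu(E)=\Cont(E)$ for all compact $E\subset\gamma$. The function $\Theta_t=\mu(\gamma[0,t])$ is continuous and strictly increasing, and $\mu(\gamma[s,t])=\Theta_t-\Theta_s$. If $\psi$ is conformal on an open set $V$, then the Minkowski content measure of $\psi(\gamma\cap V)$ is the image under $\psi$ of $|\psi'|^d\mu|_V$. Moreover $\mu(\R)=0$, and
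$$\EE[\mu(X)]=\int_XG\,dA\quad\text{for Borel }X\subset\HH,\qquad G(z)=\widehat c\,(\Imm z)^{d-2}\sin^\alpha(\arg z),$$
where $\widehat c$ is a constant and $dA$ is area.
\end{Proposition}

It follows that $\mu$ has no atoms and that $\mu(\gamma[0,t]\cap\gamma[t,\infty))=0$ for all $t$. Hence $\mu$-almost every point is visited exactly once, and $\mu$ is the image of $d\Theta$ under $\gamma$. We write $\mu^t$ for the natural length of $\gamma^t$.

For $z\in\HH$, let $\PP^*_z$ be the law of two-sided radial SLE$_\kappa$ through $z$. It is obtained by weighting $\PP$ by the local martingale $|Z_t'(z)|^{2-d}G(Z_t(z))$ until the curve reaches $z$, and then continuing with chordal SLE$_\kappa$. These laws are compatible with scaling. For $u>0$, let $\sigma_u$ be the first time at which
$$\Imm Z_t(z)/|Z_t'(z)|=e^{-u}\Imm z,$$
and put $\theta_u=\arg Z_{\sigma_u}(z)$. Under $\PP^*_z$ this time is finite, and given $\F_{\sigma_u}$ the curve $\gamma^{\sigma_u}$ has law $\PP^*_{Z_{\sigma_u}(z)}$.

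\begin{Proposition}\label{palm}
\begin{enumerate}
\item[(i)] {\rm(\cite{Z2}; see also \cite{Fi})} For measurable $\Psi\ge0$,
$$\EE\int\Psi(\gamma,z)\,\mu(dz)=\int_\HH\EE^*_z[\Psi(\gamma,z)]\,G(z)\,dA(z).$$
\item[(ii)] {\rm(\cite{LW,LR})} Under $\PP^*_z$, the angle $\theta_u$ has a density on $(0,\pi)$. As $u\to\infty$, the ratio of this density to the probability density proportional to $\sin^{8/\kappa}\theta$ tends to $1$, uniformly in $z$ and $\theta$.
\end{enumerate}
\end{Proposition}

By (i), for almost every $z$ the measure $\mu$ is defined $\PP^*_z$-almost surely and has the pathwise properties in Proposition \ref{nat}. We only use $\PP^*_z$ for such $z$.

\section{Main Estimates}\label{est}
We first show that a curve rarely approaches a point without producing length. As in \cite{HY}, we divide a crossing into many short steps. The following lemma treats one step, uniformly in the past of the curve.

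\begin{Lemma}\label{step}
There are constants $c,p\in(0,1)$ with the following property. Let $z\in\HH$, $0<\ell<\rho<\Imm z$, $\tau=\tau^z_\rho$ and $\tau'=\tau^z_{\rho-\ell}$. Then on $\{\tau<\infty\}$,
$$\PP\big[\tau'<\infty,\ \mu(\gamma[\tau,\tau']\cap B(z,\rho))<c\,\ell^d\,\big|\,\F_\tau\big]\le1-p.$$
\end{Lemma}
\begin{proof}
Write $\Omega=H_\tau$, $Z=Z_\tau$ and $\zeta=\gamma(\tau)$. The interior of $B(z,\rho)$ misses $\gamma[0,\tau]$. If it is not contained in $\Omega$, then it has been cut off from $\infty$ and $\tau'=\infty$. So assume that it is contained in $\Omega$. Let
$$w(s)=\zeta+s(z-\zeta)/\rho,\qquad0<s\le\rho.$$
Then $\dist(w(s),\partial\Omega)=s$. We also have $Z(w(s))\to0$ as $s\to0^+$. Indeed, for $t<\tau$ we have $\zeta\in H_t$, so $Z_t(w(s))\to Z_t(\zeta)=\gamma^t(\tau-t)$. By (\ref{move}), both this limit and $\sup_\Omega|Z-Z_t|$ tend to $0$ as $t\uparrow\tau$.

For $s<\rho$, let $\xi_s$ be the component of $\Omega\cap\partial B(\zeta,s)$ that contains $w(s)$. It is a crosscut of $\Omega$, and the segment from $\zeta$ to $z$ crosses it exactly once. Let $\Omega^-_s$ and $\Omega^+_s$ be the components of $\Omega\setminus\xi_s$ that contain $w((0,s))$ and $w((s,\rho])$, respectively. Exactly one of them is bounded. The sets $\Omega^-_s$ increase with $s$, and the sets $\Omega^+_s$ decrease. Let $S^\pm_s$ be the closure of $Z(\Omega^\pm_s)$. Then $0\in S^-_s$. For $s<s'$, the sets $S^-_s$ and $S^+_{s'}$ are disjoint. A path in $\Omega$ from $\xi_s$ to $\xi_{s'}$ crosses the annulus about $\zeta$ with radii $s,s'$, so
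\begin{equation}\label{mod}
e^{-\pi d_\HH(S^-_s,S^+_{s'})}\le(s/s')^{1/2}.
\end{equation}
Let $M>1$ be a large constant and $\delta=\ell/(2M)$. The disc $B(z,\rho-\ell)$ is at distance $2M\delta$ from $\zeta$. It therefore lies in $\Omega^+_{M\delta}\subset\Omega^+_\delta$.

\emph{Case 1: $\Omega^-_\delta$ is unbounded.} Then $S^+_{M\delta}$ is bounded. Take $x\in S^+_{M\delta}\cap\R$ and apply Proposition \ref{teich} with $S_1=S^+_{M\delta}$, $S_2=S^-_\delta$ and $w_2=0$. By (\ref{mod}), $S^+_{M\delta}\subset B(x,32M^{-1/2}|x|)$. By DMP and (\ref{onept}),
$$\PP[\tau'<\infty\,|\,\F_\tau]\lesssim M^{-\alpha/2}.$$
We fix $M$ so that this probability is at most $1/2$.

\emph{Case 2: $\Omega^-_\delta$ is bounded.} For $s\le\delta$, the crosscut $Z(\xi_s)$ cuts off a bounded region whose closure contains $0$. Its endpoints are not $0$, because $f_\tau(0)=\zeta$. So it joins $(-\infty,0)$ to $(0,\infty)$.

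Let $\eps\in(0,1/4)$, $w=w(\eps\delta)$ and $\til w=Z(w)$. For $s\in(\frac34\eps\delta,\frac54\eps\delta)$, the arc $\xi_s$ meets $B(w,\eps\delta/4)$. Comparing with concentric circles, we see that the paths in $\HH$ from $Z(B(w,\eps\delta/4))$ to either half of $\R$ have extremal length at most $2\pi/\log\frac53$. By Koebe's theorem, $Z(B(w,\eps\delta/4))\subset B(\til w,C\Imm\til w)$. If $|\Ree\til w|>(C+1)\Imm\til w$, then the semi-annulus centered at $\Ree\til w$ with radii $(C+1)\Imm\til w$ and $|\Ree\til w|$ separates this set from one half of $\R$. Hence
\begin{equation}\label{angle}
|\Ree\til w|\le C'\Imm\til w
\end{equation}
with an absolute constant $C'$.

There are constants $c_0,p_0$ and $L>1$ such that, for every $\til w$ satisfying (\ref{angle}), the following has probability at least $p_0$: before leaving $B(0,L|\til w|)$, an SLE$_\kappa$ curve produces length at least $c_0(\Imm\til w)^d$ in $B(\til w,\Imm\til w/100)$. To see this, scale to $|\til w|=1$. Each of the discs in question then contains a member of a fixed finite family of discs in $\HH$. Each member has positive expected length, and by transience all of this length is produced in finite time.

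Now fix $\eps$ so small that $32(2\eps)^{1/2}<1/L$. Apply Proposition \ref{teich} with $S_1=S^-_{2\eps\delta}$, $S_2=S^+_\delta$, $x=0$ and $w_1=\til w$. By (\ref{mod}), $S^+_\delta$ misses $B(0,L|\til w|)$. So if the event of the last paragraph occurs for $\gamma^\tau$, the length is produced before $\tau'$. By Koebe's theorem, $f_\tau$ maps $B(\til w,\Imm\til w/100)$ into $B(w,\eps\delta)\subset B(z,\rho)$, with $|f_\tau'|\asymp\eps\delta/\Imm\til w$. The corresponding length of $\gamma$ is thus at least $c\,\ell^d$. The lemma follows with $p=p_0\wedge\frac12$.
\end{proof}

\begin{Proposition}\label{upper}
There is a constant $c_1$ such that, for $z\in\HH$, $0<r<\Imm z/2$ and every integer $N\ge1$,
$$\PP\big[\tau^z_r<\infty,\ \mu(B(z,2r))\le c_1N^{1-d}r^d\big]\lesssim e^{-c_1N}(r/\Imm z)^{2-d}.$$
\end{Proposition}
\begin{proof}
Let $\tau_k$ be the hitting time of $B(z,2r-kr/N)$, $0\le k\le N$. With $c,p$ as in Lemma \ref{step}, let $I_k$ be the indicator of the event that $\tau_{k+1}<\infty$ and $\mu(\gamma[\tau_k,\tau_{k+1}]\cap B(z,2r))\ge c(r/N)^d$. The lemma gives
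$$\EE\big[\one_{\{\tau_{k+1}<\infty\}}2^{-I_k}\,\big|\,\F_{\tau_k}\big]\le1-p/2\quad\text{on }\{\tau_k<\infty\}.$$
On the event in the statement we have $\tau_N<\infty$ and $\sum_kI_k\le c_1N/c$. Its probability is therefore at most $2^{c_1N/c}(1-p/2)^N\PP[\tau_0<\infty]$. Take $c_1$ small and use (\ref{onept}).
\end{proof}

We turn to the matching lower bound. The plan is to keep the driving function bounded for $N$ units of time, which has probability exponential in $N$. Combined with a condition that keeps each piece of the curve in a compact set, this forces the curve to rise to height of order $\sqrt N$ with little length.

\begin{Lemma}\label{flow}
Let $\Lambda\subset\HH$ be compact. If $|U|\le2$ on $[0,t]$ and $w\in\Lambda$, then
$$|\Ree f_t(w)|\lesssim1,\qquad\Imm f_t(w)\asymp(1+t)^{1/2},\qquad|f_t'(w)|\asymp(1+t)^{-1/2},$$
with constants that depend only on $\Lambda$.
\end{Lemma}
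\begin{proof}
For $0\le s\le t$, let $h_s(w)=g_{t-s}(f_t(w))$ and write $h_s(w)-U_{t-s}=X_s+iY_s$. Then $h_0(w)=w+U_t$, $h_t=f_t$, and $\partial_sh_s=-2/(X_s+iY_s)$. The real part of $h_s$ decreases when it exceeds $2$ and increases when it is below $-2$. So $\Ree h_s$ and $X_s$ stay bounded. Since $Y_s$ increases and $\partial_sY_s^2=4Y_s^2/(X_s^2+Y_s^2)$, we get $Y_s^2\asymp1+s$. Finally,
$$0\le\partial_s\log\big(Y_s|h_s'(w)|\big)=\frac{4X_s^2}{(X_s^2+Y_s^2)^2}\lesssim\frac1{(1+s)^2},$$
so $Y_t|f_t'(w)|\asymp1$.
\end{proof}

\begin{Lemma}\label{block}
There are constants $b,\eta\in(0,1)$ such that the following three conditions hold together with positive probability:
\begin{enumerate}
\item[(a)] $|U|\le1$ on $[0,1]$;
\item[(b)] $\Imm f_1(w)\ge b$ for all $w\in\lin\HH$ with $|w|\le\eta$;
\item[(c)] $\gamma[0,1]\subset\{|w|<\eta\}\cup\{\Imm w\ge b\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
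Let $\psi=Z_{1/2}\circ f_1$. This map is determined by the increments of $U$ on $[\frac12,1]$. It is continuous on $\lin\HH$, and $\psi(0)\in\HH$ almost surely. So there are $b_0,\eta\in(0,\frac14)$ such that, with positive probability, $|U-U_{1/2}|\le\frac14$ on $[\frac12,1]$ and $\Imm\psi(w)\ge b_0$ for $|w|\le\eta$. Intersect this event with the independent event that $|U|\le\eta/8$ on $[0,\frac12]$.

On the intersection, (a) holds. Since $\Imm f_1\ge\Imm\psi$, (b) holds for every $b\le b_0$. The points $\pm\eta/2$ are not swallowed by time $\frac12$, and $|Z_{1/2}(\pm\eta/2)|>1$ by (\ref{real}). Hence they are not swallowed by time $1$. The compact set $\gamma[0,1]\cap\{|w|\ge\eta\}$ is therefore disjoint from $\R$, and (c) holds for some random $b>0$. It remains to choose a small deterministic $b$.
\end{proof}

\begin{Lemma}\label{avoid}
For each $R>1$ there is $h_0>0$ such that, with positive probability, $\gamma$ avoids $\{w\in\lin\HH:1\le|w|\le R,\ \Imm w\le h_0\}$.
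\end{Lemma}
\begin{proof}
The trace is closed, so it suffices to show that $\gamma$ avoids $[1,R]\cup[-R,-1]$ with positive probability. With positive probability $|U|\le\frac12$ on $[0,t]$. Then the two intervals are not hit by time $t$. Their images under $Z_t$ have length at most $R$, since $0<g_t'\le1$ on them, and are at distance at least $2\sqrt t-1$ from $0$ by (\ref{real}). For large $t$, DMP and (\ref{onept}) show that they are hit later with conditional probability at most $1/2$.
\end{proof}

\begin{Proposition}\label{lower}
There are constants $a\in(0,\frac12)$ and $A$ such that, for all large integers $N$ and almost every $z\in\HH$,
$$\PP^*_z\big[\mu(B(z,a\Imm z))\le AN^{1-d}(\Imm z)^d\big]\ge e^{-AN}.$$
\end{Proposition}
\begin{proof}
Steps 1--3 take place under $\PP$.

\emph{Step 1: the confining event.} Let $F$ be the set of driving functions on $[0,1]$ that satisfy (a)--(c) of Lemma \ref{block}. It is invariant under a change of sign. Put $p=\PP[F]/2$ and $W^j=(U_{j+t}-U_j)_{0\le t\le1}$. Let $S$ be the event that, for each $0\le j\le N-1$,
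$$W^j\in F,\qquad W^j_1<0\ \text{ if }U_j\ge0,\qquad W^j_1>0\ \text{ if }U_j<0.$$
Given $\F_j$, the $j$-th requirement has probability exactly $p$. Thus $\PP[S]=p^N$. Dropping two of the requirements, we also get, for $\Psi\ge0$ and $1\le j\le N-1$,
\begin{equation}\label{pair}
\EE[\Psi(W^{j-1},W^j)\,|\,S]\le p^{-2}\,\EE[\Psi(W^{j-1},W^j)].
\end{equation}

Suppose that $S$ occurs. By induction $|U_j|\le1$ for $j\le N$, so $|U|\le2$ on $[0,N]$. Let $1\le j\le N-1$. The map $Z_{j-1}\circ f_j$ is the time-one inverse map for $W^{j-1}$. Use (b) for $W^{j-1}$, (c) for $W^j$, and (\ref{move}). They show that this map sends both $\gamma^j[0,1]$ and $[-\eta,\eta]$ into a fixed compact set
$$\Lambda=\{|w|\le C_0,\ \Imm w\ge b\}.$$
In particular $\gamma^{j-1}[1,2]\subset\Lambda$. Lemma \ref{flow}, applied to $f_{j-1}$, gives
\begin{equation}\label{height}
|\Ree z|\lesssim1\quad\text{and}\quad\Imm z\asymp\sqrt j\qquad\text{for }z\in\gamma[j,j+1]\cup f_j([-\eta,\eta]),
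\end{equation}
and
\begin{equation}\label{mass}
\mu(\gamma[j,j+1])\asymp j^{-d/2}m_j,\qquad m_j:=\mu^{j-1}(\gamma^{j-1}[1,2]).
\end{equation}
The variable $m_j$ is a function of $(W^{j-1},W^j)$. Since on $S$ it only counts length in $\Lambda$, (\ref{pair}) gives $\EE[m_j|S]\le p^{-2}\int_\Lambda G\,dA$. As $d<2$, it follows that
$$\EE[\mu(\gamma[1,N])\,|\,S]\lesssim N^{1-d/2}.$$
Also $\PP[m_j\le\eps|S]\le p^{-2}\PP[\Theta_2-\Theta_1\le\eps]$, which tends to $0$ with $\eps$. Therefore, for any fixed $1\le j\le N-1$, with conditional probability at least $1/2$ given $S$,
\begin{equation}\label{good}
\mu(\gamma[1,N])\le CN^{1-d/2}\qquad\text{and}\qquad\mu(\gamma[j,j+1])\ge cN^{-d/2}.
\end{equation}

\emph{Step 2: no return after time $N$.} Work on $S$ and let $n=\lfloor N/2\rfloor$. The curve $\gamma^n[0,N-n]$ meets $\R$ only inside $(-\eta,\eta)$. For its first unit of time this is (c), and the later pieces have imaginary part at least $b$. So $\pm\eta$ are not swallowed by the flow from time $n$ to time $N$. By (\ref{real}), their images $x_\pm$ under this flow satisfy $\pm x_\pm\ge\sqrt N$ for large $N$.

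The map $Z_n\circ f_N$ sends $[x_-,x_+]$ into $[-\eta,\eta]\cup\gamma^n[0,N-n]$. By (\ref{height}), we get $\Imm f_N\ge c\sqrt N$ on $[-\sqrt N,\sqrt N]$. The function $\Imm f_N$ is nonnegative and harmonic in $\HH$, and this interval has harmonic measure at least $1/2$ from every point of the half-disc above it. Hence
$$\Imm f_N(w)\ge c\sqrt N/2\qquad\text{for }w\in\lin\HH,\ |w|\le\sqrt N.$$
Combine this with (\ref{move}) and $\Imm f_N(w)\ge\Imm w$. We find a constant $R$ such that, for all small $h>0$,
$$f_N^{-1}\big(B(0,h\sqrt N)\big)\subset\sqrt N\cdot\{w\in\lin\HH:1\le|w|\le R,\ \Imm w\le h\}.$$
Fix such an $h$, smaller than the $h_0$ of Lemma \ref{avoid}. By DMP and scaling, given $\F_N$ and on $S$, the curve $\gamma[N,\infty)$ avoids $B(0,h\sqrt N)$ with probability at least a constant.

\emph{Step 3: a bound averaged over the angle.} Take $j=\lfloor c_2N\rfloor$, where $c_2$ is a small constant. By (\ref{height}), there is a constant $c_3$ such that, on $S$ and for large $N$,
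$$\gamma[j,j+1]\subset V_N:=\{z:|\Ree z|\le\Imm z,\ c_3\sqrt N\le\Imm z\le h\sqrt N/4\}.$$
For $z\in V_N$, the disc $B(z,\Imm z/2)$ lies in $B(0,h\sqrt N)$. On $S$ and for large $N$, it misses $\gamma[0,1]$. By Steps 1 and 2, with probability at least $cp^N$ we thus have $\mu(V_N)\ge cN^{-d/2}$ and, for every $z\in V_N$,
\begin{equation}\label{thin}
\mu(B(z,\Imm z/2))\le A_0N^{1-d}(\Imm z)^d.
\end{equation}
Here $A_0$ is a constant. By scaling, the $\PP^*_z$-probability of (\ref{thin}) is a function $q_N$ of $\arg z$. Proposition \ref{palm}(i) yields
$$cp^NN^{-d/2}\le\int_{V_N}q_N(\arg z)G(z)\,dA(z)\lesssim N^{d/2}\int_{\pi/4}^{3\pi/4}q_N(\theta)\,d\theta.$$
So the last integral is at least $e^{-CN}$.

\emph{Step 4: removing the average.} By Proposition \ref{palm}(ii), fix $u$ such that the density of $\theta_u$ under $\PP^*_z$ is bounded below on $[\frac\pi4,\frac{3\pi}4]$, uniformly in $z$. Let $\sigma=\sigma_u$ and $w=Z_\sigma(z)$. By the Markov property of $\PP^*_z$ and Step 3, the pair $(\mu^\sigma,w)$ satisfies (\ref{thin}) with probability at least $ce^{-CN}$.

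We have $|f_\sigma'(w)|\Imm w=e^{-u}\Imm z$. By Koebe's theorem, $f_\sigma(B(w,\Imm w/2))$ contains $B(z,a\Imm z)$ for a constant $a$, and $|f'_\sigma|\asymp|f'_\sigma(w)|$ on $B(w,\Imm w/2)$. Conformal covariance of the natural length now gives the proposition.
\end{proof}

The last estimate says that the part of the curve between its first and last visits to a small disc contributes little at larger scales. For $z\in\gamma$ and $s>0$, let $J(z,s)$ be the arc of $\gamma$ between the first and the last time that it is in $B(z,s)$.

\begin{Lemma}\label{local}
For compact $K\subset\HH$, all sufficiently small $R$ (depending on $K$), and $0<s\le R$,
$$\EE\int_K\mu\big(J(z,s)\cap B(z,R)\big)\,\mu(dz)\le C_K\,s^\beta R^{d-\beta}.$$
\end{Lemma}
\begin{proof}
We must bound the expected $\mu\otimes\mu$-measure of the pairs $(z,w)$ with $z\in K$ and $w\in J(z,s)\cap B(z,R)$. Up to a null set, $z\ne w$ and each point is visited once. Consider first the pairs in which $w$ is visited before $z$.

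Let $K'\subset\HH$ be a compact neighborhood of $K$. For $\eps>0$, let $O_\eps$ be the set of pairs of times $(t,t')$ such that
$$t'<t,\qquad\gamma(t)\in\operatorname{int}K',\qquad\eps<|\gamma(t)-\gamma(t')|<2R,$$
and $|\gamma(v)-\gamma(t)|<2s$ for some $v<t'$. This set is open. It suffices to bound $\EE[(d\Theta\otimes d\Theta)(O_\eps)]$ uniformly in $\eps$.

Let $\nu_r$ be the image of $r^{d-2}\one_{\{\tau^z_r<\infty\}}dA(z)$ under $z\mapsto\tau^z_r$. By the definition of Minkowski content, $\nu_r[0,t]\to\Theta_t$ for every $t$. Therefore
$$(d\Theta\otimes d\Theta)(O_\eps)\le\liminf_{r\to0^+}(\nu_r\otimes\nu_r)(O_\eps).$$
Let $K''\subset\HH$ be a compact neighborhood of $K'$. For small $r$, the relation $(\tau^z_r,\tau^w_r)\in O_\eps$ implies
$$z\in K'',\qquad\eps/2<|z-w|<3R,\qquad\tau^z_{3s}<\tau^w_r<\tau^z_r<\infty.$$
By Fatou's lemma and (\ref{ordered}),
$$\EE[(d\Theta\otimes d\Theta)(O_\eps)]\le C_K\int_{K''}\int_{|w-z|<3R}s^\beta|z-w|^{d-2-\beta}\,dA(w)\,dA(z)\le C_K\,s^\beta R^{d-\beta}.$$

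For the pairs in which $w$ is visited after $z$, apply this bound to the reversal of $-1/\gamma$, which is again an SLE$_\kappa$ from $0$ to $\infty$. Near $K$, the map $z\mapsto-1/z$ changes distances and natural length by bounded factors.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
Define the lower density
$$D(z)=\liminf_{r\to0^+}\frac{\mu(B(z,r))}{\varphi(r)}.$$
In Section \ref{fin} we bound all packings from above. In Section \ref{pos} we show that $D$ is bounded almost everywhere, which will give the positivity of the packing measure. In Section \ref{iden} we show that $D$ is constant and identify the measure.

\subsection{Finiteness}\label{fin}
\begin{Proposition}\label{packing}
There is a constant $C_*$ such that almost surely the following holds. For every compact $K\subset\HH$ there is a function $e_K$ with $e_K(\delta)\to0$ as $\delta\to0^+$, such that for small $\delta$ every $\delta$-packing $\{B(x_i,\rho_i)\}$ of $\gamma\cap K$ satisfies
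$$\sum_i\varphi(\rho_i)\le C_*\sum_i\mu(B(x_i,\rho_i))+e_K(\delta).$$
\end{Proposition}
\begin{proof}
It suffices to treat one $K$ from a countable exhaustion of $\HH$. Let $K'\subset\HH$ be a compact neighborhood of $K$. For large $n$, put $r_n=2^{-n}$ and $N_n=\lceil(2/c_1)\log n\rceil$, so that $N_n^{1-d}r_n^d\asymp\varphi(r_n)$. Call a point $z\in r_n\mathbb Z^2\cap K'$ \emph{$n$-bad} if
$$\tau^z_{r_n}<\infty\qquad\text{and}\qquad\mu(B(z,2r_n))\le c_1N_n^{1-d}r_n^d.$$
Let $b_n$ be the number of such points. Proposition \ref{upper} gives $\EE[b_n]\le C_Kr_n^{-d}n^{-2}$. Hence $\sum_nb_n\varphi(r_n)<\infty$ almost surely.

Given a disc $B(x,\rho)$ of the packing, choose $n$ with $4r_n\le\rho<8r_n$, and a point $z\in r_n\mathbb Z^2$ with $|z-x|\le r_n$. Then $\tau^z_{r_n}<\infty$ and $B(z,2r_n)\subset B(x,\rho)$. If $z$ is not $n$-bad, then $\varphi(\rho)\le C_*\mu(B(x,\rho))$. Different discs give different pairs $(n,z)$, so the remaining discs contribute at most
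$$e_K(\delta):=C\sum_{n:\,4r_n\le\delta}b_n\varphi(r_n).\qedhere$$
\end{proof}

\subsection{Positivity}\label{pos}
\begin{Proposition}\label{dens}
There is a constant $C$ such that almost surely $D(z)\le C$ for $\mu$-almost every $z$.
\end{Proposition}
\begin{proof}
Let $s_k=2^{-k^2}$. A square of generation $k$ is a half-open dyadic square of side $s_k$. For such a square $Q$, let $z_Q$ be its center and $\Delta_Q=B(z_Q,2s_k)$. We only consider large $k$ and squares with $\Delta_Q\subset\HH$. If $Q'\subset Q$ is of generation $k+1$, then $\Delta_{Q'}\subset\Delta_Q$.

If $\gamma$ hits $\Delta_Q$, split it at its first and last visits to $\Delta_Q$ into two \emph{outer arcs} and a \emph{middle arc}. Let $\G_Q$ be the $\sigma$-field generated by the event of hitting $\Delta_Q$ and by the outer arcs, viewed as curves up to parametrization.

\emph{Step 1: one scale.} Apply DMP at the first visit to $\Delta_Q$. Then reverse the remaining curve, and apply DMP at its first visit to $\Delta_Q$. This shows that, given $\G_Q$, the middle arc is either a single point or an SLE$_\kappa$ in a simply connected domain $\Omega_Q$ that is disjoint from the outer arcs. The interior of $\Delta_Q$ is either contained in $\Omega_Q$ or disjoint from it. Only the first alternative allows $\mu(Q)>0$, and we assume it. Then
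$$s_k\le\dist(z,\partial\Omega_Q)\le3s_k,\qquad z\in Q.$$
Write the middle arc as $\psi(\til\gam0)$, where $\psi:\HH\to\Omega_Q$ is conformal and $\G_Q$-measurable, and $\til\gamma$ is conditionally an SLE$_\kappa$ in $\HH$ from $0$ to $\infty$.

Let $a,A$ be as in Proposition \ref{lower}, and take $N=\lfloor(\log k)/A\rfloor$. Then $e^{-AN}\ge1/k$ and $N^{1-d}s_k^d\asymp\varphi(s_k)$. Suppose that $z=\psi(w)\in Q$ and that the event in Proposition \ref{lower} holds for $\til\gamma$ at $w$. The outer arcs miss the interior of $\Delta_Q$. So Koebe's theorem and conformal covariance give
\begin{equation}\label{light}
\mu(B(z,a_1s_k))\le A_1\varphi(s_k)
\end{equation}
with constants $a_1\in(0,1)$ and $A_1$. Apply Propositions \ref{palm}(i) and \ref{lower} to $\til\gamma$, with the weight $|\psi'(w)|^d\one_Q(\psi(w))$. We obtain
\begin{equation}\label{onescale}
\EE\big[\mu\{z\in Q:(\ref{light})\text{ holds}\}\,\big|\,\G_Q\big]\ge\frac1k\,\EE[\mu(Q)\,|\,\G_Q].
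\end{equation}

\emph{Step 2: iteration.} Condition (\ref{light}) depends on the entire curve, so we replace it by one that is decided at the next scale. For $z\in\gamma$, let $Q'$ be the square of generation $k+1$ that contains $z$. Let $E_k(z)$ be the event that the two outer arcs for $Q'$ have total length at most $A_1\varphi(s_k)$ in $B(z_{Q'},a_1s_k/2)$. For large $k$, (\ref{light}) implies $E_k(z)$.

If $Q$ is of generation $k$ and $j<k$, then $E_j(z)$ is the same for all $z\in Q\cap\gamma$, and it is determined by the outer arcs for $Q$. Fix a square $Q_0$ of a large generation $k_0$, and put
$$v_k=\EE\big[\mu\{z\in Q_0:E_j(z)\text{ fails for all }k_0\le j<k\}\big],\qquad k\ge k_0.$$
Multiply (\ref{onescale}) by the indicator that these events fail, take expectations, and sum over the squares $Q\subset Q_0$ of generation $k$. The result is $v_k-v_{k+1}\ge v_k/k$. Since $v_{k_0}<\infty$, we get $v_k\to0$. As $k_0$ and $Q_0$ are arbitrary, almost surely, for $\mu$-almost every $z$, the event $E_k(z)$ occurs for infinitely many $k$.

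\emph{Step 3: the middle arc.} The middle arc for $Q'$ is contained in $J(z,3s_{k+1})$. Put
$$M_k(z)=\mu\big(J(z,3s_{k+1})\cap B(z,s_k)\big).$$
By Lemma \ref{local}, for compact $K\subset\HH$ and large $k$,
$$\EE\int_K\frac{M_k(z)}{\varphi(s_k)}\,\mu(dz)\le C_K\,2^{-2\beta k}(\log k)^{d-1}.$$
This is summable in $k$. So almost surely, for $\mu$-almost every $z$, we have $M_k(z)\le\varphi(s_k)$ for all large $k$. If $E_k(z)$ also occurs and $k$ is large, then
$$\mu(B(z,a_1s_k/4))\le(A_1+1)\varphi(s_k).$$
By Step 2, $D(z)\le(A_1+1)(4/a_1)^d$.
\end{proof}

\subsection{Identification}\label{iden}
The next proof adapts the martingale characterization of the natural length in \cite{LS}.

\begin{Proposition}\label{const}
There is a deterministic $D_*\in[0,\infty)$ such that almost surely $D=D_*$ holds $\mu$-almost everywhere.
\end{Proposition}
\begin{proof}
Since $\varphi(\lambda r)/\varphi(r)\to\lambda^d$, the lower density is invariant when the measure is transformed by a conformal map as in Proposition \ref{nat}. In particular, for $z\in H_t$, the value $D(z)$ equals the lower density of $\mu^t$ at $Z_t(z)$.

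Fix $\lambda>0$. By scaling, $\PP^*_z[D(z)\le\lambda]$ is a function $q$ of $\arg z$. The Markov property gives $q(\arg z)=\EE^*_z[q(\theta_u)]$ for almost every $z$ and all $u>0$. By Proposition \ref{palm}(ii), $q$ is almost everywhere equal to a constant $q_\lambda$. Put $\chi=\one_{\{D\le\lambda\}}-q_\lambda$. By Proposition \ref{palm}(i),
\begin{equation}\label{zero}
\EE\int\Psi\chi\,d\mu=0\qquad\text{whenever $\Psi$ is deterministic and }\int|\Psi|G\,dA<\infty.
\end{equation}

For compact $K\subset\HH$, let
$$Y_t=\int_{K\cap\gamma[0,t]}\chi\,d\mu.$$
This process is continuous, and its total variation is at most the integrable variable $\mu(K)$. It is also adapted. Indeed, $\mu$-almost every $z\in\gamma[0,t]$ lies outside the closed set $\gamma[t,\infty)$, and then $D(z)$ is determined by $\gamma[0,t]$.

The difference $Y_\infty-Y_t$ is the integral of $\chi$ over $K\cap H_t$. Map it by $Z_t$, and apply (\ref{zero}) to $\gamma^t$ with $\Psi=|f_t'|^d\,\one_K\circ f_t$. The integrability condition holds almost surely because $\EE[\mu(K)]<\infty$. We get $\EE[Y_\infty-Y_t|\F_t]=0$. So $Y$ is a continuous martingale of finite variation starting from $0$, and it vanishes identically.

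Letting $K$ run through the rational rectangles, we find that almost surely $\chi=0$ holds $\mu$-almost everywhere. Hence $q_\lambda\in\{0,1\}$. Let $D_*$ be the infimum of the rational $\lambda$ with $q_\lambda=1$. It is finite by Proposition \ref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an outcome for which Propositions \ref{packing} and \ref{const} hold. The rest of the argument is deterministic. The lower bound is the usual density argument (\cite{TT,Mat}). The upper bound is in the spirit of the comparison between premeasure and measure in \cite{FHW}.

Let $\lambda>D_*$, and let $E$ be a bounded subset of $\gamma\cap\{D=D_*\}$. Every point of $E$ is the center of arbitrarily small discs $B$ of radius $r$ with $\mu(B)\le\lambda\varphi(r)$. By the Besicovitch--Vitali covering theorem (\cite[Chapter 2]{Mat}), for every $\delta$ there is a $\delta$-packing of $E$ by such discs that covers $\mu$-almost all of $E$. So the outer $\mu$-measure of $E$ is at most $\lambda\Pk_0(E)$. Summing over countable covers gives
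\begin{equation}\label{low}
\mu(X)\le\lambda\,\Pk(\gamma\cap X)\qquad\text{for all Borel $X$ and all }\lambda>D_*.
\end{equation}
For compact $E\subset\gamma\cap\HH$, Proposition \ref{packing} gives $\Pk(E)\le\Pk_0(E)\le C_*\mu(E)$. Taking $E$ with $\mu(E)>0$, we conclude that $D_*\ge1/C_*$. Put $c_\kappa=1/D_*$. Then (iii) holds, and (\ref{low}) gives the lower bounds in (i) and (ii).

For the upper bound in (ii), let $E\subset\gamma\cap\HH$ be compact, $0<\lambda<D_*$, and $\eps,\eta\in(0,1)$. By (iii) and inner regularity, there are a compact set $E_1\subset E$ and $\delta_0>0$ such that $\mu(E\setminus E_1)<\eps$ and
$$\mu(B(z,r))\ge\lambda\varphi(r)\qquad\text{for }z\in E_1,\ r\le\delta_0.$$
Consider a $\delta$-packing of $E$ with $\delta\le\delta_0$. Its discs lie in the closed $\delta$-neighborhood $E^\delta$ of $E$, and we divide them into two classes.

If $B(x,\eta r)$ meets $E_1$, then $B(x,r)$ contains a disc of radius $(1-\eta)r$ centered in $E_1$. Over these discs,
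$$\sum\varphi((1-\eta)r)\le\mu(E^\delta)/\lambda.$$
For the other discs, the sets $B(x,\eta r)$ form a packing of $E$ that misses $E_1$. By Proposition \ref{packing}, over these discs,
$$\sum\varphi(\eta r)\le C_*\mu(E^\delta\setminus E_1)+e_E(\delta).$$
Letting $\delta\to0^+$, we obtain
$$\Pk_0(E)\le(1-\eta)^{-d}\mu(E)/\lambda+C_*\eta^{-d}\eps.$$
Now let $\eps\to0$, then $\eta\to0$ and $\lambda\uparrow D_*$. This proves (ii).

If $V\subset\HH$ is open, then $\gamma\cap V$ is an increasing union of compact sets, so $\Pk(\gamma\cap V)\le c_\kappa\mu(V)$. By outer regularity of $\mu$, the same holds for every Borel subset of $\HH$. Finally, $\Pk(\R)=0$ because $d>1$. This proves (i). The last assertion follows because $\Theta$ is finite and strictly increasing.
\end{proof}

\begin{Corollary}\label{BM}
Let $\Gamma$ be the right boundary of a Brownian excursion in $\HH$ from $0$ to $\infty$, and let $\varphi(r)=r^{4/3}(\log\log\frac1r)^{-1/3}$. Almost surely, on $\Gamma\cap\HH$, the measure $\Pk^\varphi$ equals $c_{8/3}$ times the $\frac43$-dimensional Minkowski content measure.
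\end{Corollary}
\begin{proof}
By \cite[Proposition 4.1 and Theorem 8.4]{LSW}, $\Gamma$ is an SLE$_{8/3}(2/3)$ curve. It is simple, and its driving function does not meet the force point at positive times. Fix rational $0<s<t$. By Girsanov's theorem, given $\Gamma[0,s]$, the law of $Z_s(\Gamma[s,t])$ is absolutely continuous with respect to that of SLE$_{8/3}$ run for time $t-s$. So the identity holds for this curve. Under a conformal map $\psi$, both measures are multiplied by $|\psi'|^{4/3}$; for $\Pk^\varphi$ this follows from the regular variation of $\varphi$. Apply $f_s$, and let $s\to0$ and $t\to\infty$.
\end{proof}

\end{document}
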